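\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cV}{\mathcal{V}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{A Vanishing Theorem for Flat Bundles\\ with Commuting Holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The Miller--Morita--Mumford classes of surface bundles vanish on
  abelian groups. We prove a counterpart for groups of smooth
  diffeomorphisms in every dimension: all classes $\kappa_{ec}$ of
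  positive degree, where $e$ is the Euler class, vanish on abelian groups.
  More generally, they integrate to zero for every flat bundle over a
  product $S^1\times B$. This gives new obstructions to flatness over the
  four-torus, for fibres of arbitrarily large dimension.
\end{abstract}

\section{Introduction}
\label{sec:Intro}

Ever since Milnor's work \cite{milnor}, characteristic classes have been
the main tool for showing that a fibre bundle has no flat connection, see
\cite{mann.tshishiku} for a survey. For linear connections, Chern--Weil
theory removes all rational Pontryagin classes at once. However, if the
holonomy may consist of arbitrary diffeomorphisms, very little of this
survives. In particular, few obstructions are available when the dimension
of the fibre is large compared with that of the base.

Let $\pi\colon E\to X$ be a smooth oriented bundle whose fibre $F$ is a
closed $n$-manifold, and let $T$ be its vertical tangent bundle. Every
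$c\in H^*(BSO(n);\Q)$ determines a generalized Miller--Morita--Mumford
class
\begin{equation}
  \label{eq:Kappa}
  \kappa_{ec}=\pi_!\bigl(e(T)\,c(T)\bigr)\in H^{\deg c}(X;\Q),
\end{equation}
where $e$ is the Euler class and $\pi_!$ is integration along the fibre.
The bundle is \emph{flat} if it is associated with an action of $\pi_1(X)$
on $F$ by $C^\infty$ diffeomorphisms. Thus \eqref{eq:Kappa} also defines
cohomology classes of any group of orientation preserving diffeomorphisms
of $F$.

By Bott's theorem \cite{bott}, polynomials in the Pontryagin classes of
$T$ vanish in degrees above $2n$ if $E$ is flat. Morita applied this to
surface bundles in \cite{morita87}. For closed surfaces of genus at least
two he also showed that the classes \eqref{eq:Kappa} of positive degree
vanish on amenable groups \cite{morita88}. Calegari \cite{calegari} proved
that the Euler class vanishes for $C^1$ actions of $\Z^2$ on the plane,
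although it need not do so for continuous ones. These two vanishing
results for groups rest on the topology of surfaces. In arbitrary
dimension, Hirsch and Thurston \cite{hirsch.thurston} use that an amenable
holonomy group preserves a measure on $F$. The measure defines a cycle in
$E$ which is tangent to the leaves and has degree one over $X$, see also
\cite{ruelle.sullivan}, and the Pontryagin classes of $T$ vanish on it.
But this cycle is in general not proportional to the Poincar\'e dual of
$e(T)$, so that the argument does not determine \eqref{eq:Kappa}.

Our purpose is to decide, in all dimensions, whether the classes
\eqref{eq:Kappa} can be non-zero on an abelian group of diffeomorphisms.
They cannot. In fact, Theorem~\ref{theorem:Vanishing} states that
\begin{equation}
  \label{eq:Main}
  \int_E e(T)\,c(T)=0
\end{equation}
for every flat bundle over $X=S^1\times B$, where $B$ is any closed
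oriented manifold and $\deg c=\dim X$.

There are two reasons to be interested in this. First, no relation between
the dimensions of base and fibre is needed. As an illustration, we find
all complex projective bundles over $T^4$ which become flat on a finite
cover. Second, nothing is assumed about $\pi_1(B)$, so the holonomy need
not be amenable. We stress that the general problem of deciding which
bundles are flat is not solved here, and that we do not treat arbitrary
amenable groups.

The proof replaces the dual of $e(T)$ by the fixed point cycle
\cite{dold} of the holonomy $f$ around $S^1$. We show that this cycle can
be moved so that the eigenvalues of $Df$ are almost constant on each of
its components. The idea of applying Sard's theorem to a function which is
invariant only along a zero set occurs in the work of Alvarez, Bonatti and
Santiago \cite{abs} on commuting vector fields in dimension three. We need
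instead a quantitative argument for a whole sequence of difference
quotients. Its estimates follow Yomdin's method of polynomial
approximation \cite{yomdin83,yomdin87}.

In Section~\ref{sec:Differences} we introduce the difference quotients and
compare them in different fibres. They are used in
Section~\ref{sec:Perturbation} to move the fixed point set.
Section~\ref{sec:Classes} contains the vanishing theorem and its
applications. The required facts from semi-algebraic geometry, and the two
estimates we derive from them, are collected in the appendix.

\section{Difference Quotients along a Parallel Diffeomorphism}
\label{sec:Differences}

In this section $Q\to B$ is a flat bundle over a closed manifold, with
closed fibre $F$ of dimension $n$, and $f$ is a diffeomorphism of $F$
commuting with the holonomy. Hence $f$ acts on the fibres of $Q$. We cover
$B$ by finitely many closed discs $B_\alpha$, choose points
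$b_\alpha\in B_\alpha$, and fix flat trivializations
$Q|_{B_\alpha}=F\times B_\alpha$, in which $f(x,b)=(f(x),b)$. All spaces
$\R^N$ carry the maximum norm.

The following functions are parallel along the fixed point set of $f$, in
a strong sense:
\begin{definition}
  \label{definition:Admissible}
  A function $\mu\in C^\infty(Q)$ is called admissible if for every
  $\alpha$ there is $\tau\in C^\infty(B_\alpha\times F\times F)$ with
  \begin{equation}
    \label{eq:Admissible}
    \mu(x,b)=\mu(x,b_\alpha)+\tau(b,x,f(x))
    \quad\text{and}\quad
    \tau(b,x,x)=0 .
  \end{equation}
\end{definition}

To obtain examples, suppose that the holonomy group acts on a real vector
bundle $V\to F$, and that $f$ lifts to an automorphism $\hat f$ of $V$
commuting with this action. Let $\cV\to Q$ be the associated vector
bundle, and embed it into a trivial Euclidean bundle. Orthogonal
projection gives linear maps $H(z,z')\colon\cV_{z'}\to\cV_z$ with
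$H(z,z)=\id$. We set
\begin{equation}
  \label{eq:A}
  A(z)=H(z,f(z))\,\hat f_z\in\operatorname{End}(\cV_z).
\end{equation}
On $\Fix(f)$ this is just $\hat f$.
\begin{lemma}
  \label{lemma:Coefficients}
  The coefficients of the characteristic polynomial of $A$ are admissible.
\end{lemma}
\begin{proof}
  Over $B_\alpha$ write $H_b(x,y)\colon V_y\to V_x$ for $H((x,b),(y,b))$,
  and consider
  \[
    \tilde A(b,x,y)=H_b(x,y)\,H_{b_\alpha}(y,f(x))\,\hat f_x
    \in\operatorname{End}(V_x).
  \]
  For $y=f(x)$ this equals $A(x,b)$, while for $y=x$ it does not depend on
  $b$. If $\nu$ is a coefficient of the characteristic polynomial, then
  $\tau=\nu(\tilde A(b,x,y))-\nu(\tilde A(b_\alpha,x,y))$ satisfies
  \eqref{eq:Admissible} for $\mu=\nu(A)$.
\end{proof}

Now fix an embedding $\phi\colon Q\to\R^N$ with $|\phi|\le1$ and an
admissible function $\mu$. Let $0<\eps<\lambda<1$ and let $p(s)$ be a real
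polynomial. For functions on $Q\times\R$ we use the difference operator
\begin{equation}
  \Delta u(z,s)=u(f(z),s+\eps)-u(z,s),
\end{equation}
and we define
\begin{equation}
  \label{eq:Jets}
  \Phi_0=\phi,\qquad
  \Phi_j=\lambda^{-j}\bigl(\Delta^j\phi,\ \Delta^{j-1}(\mu-p)\bigr)
  \quad(j\ge1),\qquad
  J_j=(\Phi_0,\dots,\Phi_j).
\end{equation}
Note that $\Phi_{j+1}=\lambda^{-1}\Delta\Phi_j$ for $j\ge1$. Although the
$J_j$ contain large negative powers of $\lambda$, their values in
different fibres are related in a uniform way. This is the only place
where flatness enters.
\begin{lemma}
  \label{lemma:Comparison}
  There are constants $K,C_1$, independent of $\eps$, $\lambda$ and $p$,
  with the following property. If $j\le n+1$, $b\in B_\alpha$ and
  $|J_j(x,b,s)|\le2$, then $|J_j(x,b_\alpha,s)|\le K$, and for all
  $w\in T_xF$
  \begin{equation}
    \bigl|dJ_j|_{(x,b,s)}(w,1)\bigr|
    \le C_1\bigl|dJ_j|_{(x,b_\alpha,s)}(w,1)\bigr| .
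  \end{equation}
  Here $(w,1)$ stands for the vector $w+\partial_s$.
\end{lemma}
\begin{proof}
  We construct a map $\Xi$, independent of $\eps$ and $p$ and smooth for
  all $\lambda\in\R$, such that for $b,b'\in B_\alpha$
  \begin{equation}
    \label{eq:Xi}
    J_j(x,b,s)=\Xi\bigl(b,b',\lambda,J_j(x,b',s)\bigr).
  \end{equation}
  The lemma follows by using \eqref{eq:Xi} in both directions between $b$
  and $b_\alpha$, since $\Xi$ and its derivative are bounded on compact
  sets.

  Put $y_i=\phi(f^i(x),b')$. As $\phi$ is an embedding and $\mu$ is
  admissible, there are smooth maps $\psi$ on $\R^N$ and $\sigma$ on
  $\R^N\times\R^N$, depending smoothly on $(b,b')$, with
  \[
    \phi(x,b)=\psi(y_0),\qquad
    \mu(x,b)-\mu(x,b')=\sigma(y_0,y_1),\qquad \sigma(y,y)=0 .
  \]
  For the last condition, take any smooth extension of
  $\tau(b,\cdot,\cdot)-\tau(b',\cdot,\cdot)$ and subtract its value at
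  $(y_0,y_0)$. The vectors $v_l=\lambda^{-l}\Delta^l\phi(x,b')$ with
  $l\le j$ are components of $J_j(x,b',s)$. Newton's polynomial
  \[
    Y(u)=\sum_{l=0}^{j}
    \frac{u(u-\lambda)\cdots(u-(l-1)\lambda)}{l!}\,v_l
  \]
  satisfies $Y(i\lambda)=y_i$ for $0\le i\le j$. The operator
  \[
    Dh(u)=\frac{h(u+\lambda)-h(u)}{\lambda}
    =\int_0^1h'(u+t\lambda)\,dt
  \]
  preserves smoothness in $u$, $\lambda$ and any further parameters. For
  $1\le l\le j$, the first part of $\Phi_l(x,b,s)$ is
  $D^l(\psi\circ Y)(0)$. The second part differs from that of
  $\Phi_l(x,b',s)$ by $D^{l-1}h(0)$, where
  $h(u)=\lambda^{-1}\sigma(Y(u),Y(u+\lambda))$. This function is smooth at
  $\lambda=0$ because $\sigma$ vanishes on the diagonal. Thus we have
  found $\Xi$.
\end{proof}

\section{Perturbations of the Fixed Point Set}
\label{sec:Perturbation}

In this section we show that the fixed points of $f$ can be moved off
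suitable level sets of finitely many admissible functions
$\mu^1,\dots,\mu^m$. For a single fibre this is trivial. Over a base of
positive dimension the perturbed fixed points form a cycle of dimension
$\dim B$, which one would expect to cross all such levels.

We choose the scales
\begin{equation}
  \label{eq:Scales}
  \eta=\frac1{3n+5},\qquad \lambda=\eps^{1-3\eta}.
\end{equation}
Given polynomials $p^1,\dots,p^m$, let $J^i_j$ be the maps \eqref{eq:Jets}
for $\mu^i$ and $p^i$. We take the constants of
Lemma~\ref{lemma:Comparison} large enough for all $i$. The letter $C$
denotes constants independent of $\eps$.
\begin{lemma}
  \label{lemma:Choice}
  For all small $\eps$ there are polynomials $p^i$ with $|p^i|<1$ on
  $[0,1]$, and an interval $I=[s_0,s_0+\eps]\subseteq[0,1]$, with the
  following properties:
  \begin{enumerate}
  \item $|J^i_{n+1}(z,s_0)|>2$ for all $z\in Q$ and all $i$.
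  \item Let $(z,s)\in Q\times I$ and $0\le j_1,\dots,j_m\le n+1$ satisfy
    $|J^i_{j_i}(z,s)|\le2$ for all $i$. Then there is a vertical vector
    $w$ at $z$ with $|dJ^i_{j_i}(w,1)|\le C_1\eps^{-2\eta}$ for all $i$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We use polynomials $p(s)=\sum_{l=0}^na_ls^l/l!$ with $|a_l|\le1/3$.
  They satisfy $|p|<1$ on $[0,1]$. For fixed $s\in[0,1]$ the vector
  \[
    \mathbf p(s)=\bigl(\eps^{-l}\Delta^lp(s)\bigr)_{l=0,\dots,n}
    \in\R^{n+1}
  \]
  is obtained from $a=(a_l)$ by a unipotent triangular matrix whose
  entries are bounded independently of $s$ and $\eps$.

  Fix $i$ and suppose $|J^i_{n+1}(x,b,s)|\le2$ with $b\in B_\alpha$. By
  Lemma~\ref{lemma:Comparison} we have
  $|\Delta^l(\mu^i-p)(x,b_\alpha,s)|\le K\lambda^{l+1}$ for
  $0\le l\le n$. Hence the map
  \[
    G_\alpha\colon F\to\R^{n+1},\qquad
    G_\alpha(x)=\bigl(\eps^{-l}\Delta^l\mu^i(x,b_\alpha)\bigr)_{l=0,\dots,n}
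  \]
  satisfies
  \[
    |G_\alpha(x)-\mathbf p(s)|\le K\lambda^{n+1}\eps^{-n}=K\eps^{2\eta}.
  \]
  The maps $G_\alpha$ are moderate in the sense of
  Appendix~\ref{subsec:Moderate}. By Lemma~\ref{lemma:Thin}, for each $s$
  the coefficients $a$ for which such a point $(x,b)$ exists form a set of
  measure at most $C\eps^{\eta}$. By Fubini's theorem we can therefore
  choose $p^i$ such that the first property holds for all $s_0\in[0,1]$
  outside a set of measure at most $C\eps^\eta$.

  Next we apply Lemma~\ref{lemma:NearCritical}, with
  $\Lambda=\eps^{-2\eta}$, to the finitely many moderate maps
  \[
    (x,s)\longmapsto
    \bigl(J^1_{j_1},\dots,J^m_{j_m}\bigr)(x,b_\alpha,s).
  \]
  The exceptional values of $s$ form at most $C\eps^{-\eta}$ intervals of
  total length at most $C\eps^\eta$. Their $\eps$-neighbourhood also has
  measure at most $C\eps^\eta$. So for small $\eps$ some
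  $s_0\in[0,1-\eps]$ has the first property and is such that $I$ contains
  no exceptional value. Lemma~\ref{lemma:Comparison} then gives the second
  property.
\end{proof}

The vectors $w$ can be combined into a flow along which the $J^i_j$ change
very little. A point which this flow moves in the same way as $f$ has
bounded difference quotients, and these were excluded by the first
property. This leads to our main technical result:
\begin{proposition}
  \label{proposition:Avoid}
  Let $\mu^1,\dots,\mu^m$ be admissible and $\delta>0$. There are numbers
  $\gamma^i\in(-1,1)$ and a smooth fibrewise isotopy $\Theta_t$ of $Q$,
  $t\in[0,1]$, with $\Theta_0=\id$, such that:
  \begin{enumerate}
  \item Every path $t\mapsto\phi(\Theta_t(z))$ has length less than
    $\delta$.
  \item If $f(z)=\Theta_1(z)$, then $\mu^i(z)\ne\gamma^i$ for all $i$.
  \end{enumerate}
\end{proposition}
\begin{proof}
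  Take $\eps$ small and $p^i$, $I$ as in Lemma~\ref{lemma:Choice}. We
  first construct a smooth vertical vector field $W$ on $Q$, depending on
  $s\in I$, such that for all $i$ and all $j\le n+1$
  \begin{equation}
    \label{eq:W}
    |dJ^i_j(W,1)|<2C_1\eps^{-2\eta}
    \quad\text{wherever}\quad |J^i_j|\le2 .
  \end{equation}
  At a given point, let $j_i\le n+1$ be the largest index with
  $|J^i_{j_i}|\le2$. It exists since $|\phi|\le1$.
  Lemma~\ref{lemma:Choice} provides a vector which satisfies \eqref{eq:W}
  at this point. The sets $\{|J^i_j|\le2\}$ are closed, so any smooth
  vertical extension satisfies \eqref{eq:W} nearby. The condition is
  convex in $W$, and a partition of unity completes the construction.

  Let $\Theta_t$ be the flow of $W$ from time $s_0$ to time $s_0+t\eps$,
  and put $\gamma^i=p^i(s_0)$. We may assume that
  $2C_1\eps^{1-2\eta}\le\lambda<\min(1,\delta)$. The case $j=0$ of
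  \eqref{eq:W} then gives the first assertion. If $|J^i_j(z,s_0)|\le1$,
  then \eqref{eq:W} shows that $|J^i_j|<2$ along the whole trajectory of
  $z$, and that
  \begin{equation}
    \label{eq:Step}
    \bigl|J^i_j(\Theta_1(z),s_0+\eps)-J^i_j(z,s_0)\bigr|\le\lambda .
  \end{equation}

  Suppose now that $f(z)=\Theta_1(z)$ and $\mu^i(z)=\gamma^i$. The left
  hand side of \eqref{eq:Step} is then $|\Delta J^i_j(z,s_0)|$. For $j=0$
  we obtain $|\Delta\phi|\le\lambda$ at $(z,s_0)$. Since $\mu^i-p^i$
  vanishes there, this means $|J^i_1(z,s_0)|\le1$. For $j\ge1$ the
  identity $\Phi_{j+1}=\lambda^{-1}\Delta\Phi_j$ and \eqref{eq:Step} show
  that $|J^i_j(z,s_0)|\le1$ implies $|J^i_{j+1}(z,s_0)|\le1$. By induction
  $|J^i_{n+1}(z,s_0)|\le1$, which contradicts Lemma~\ref{lemma:Choice}.
\end{proof}

We apply this to the functions of Lemma~\ref{lemma:Coefficients}. By a
\emph{fibrewise automorphism} $(g,\hat g)$ we mean a diffeomorphism $g$ of
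$Q$ over $\id_B$ together with a lift $\hat g$ to a vector bundle
automorphism of $\cV$. It is not required to preserve the flat connection.
\begin{proposition}
  \label{proposition:Involution}
  The pair $(f,\hat f)$ is isotopic to a fibrewise automorphism
  $(g,\hat g)$ with the following properties:
  \begin{enumerate}
  \item The graph of $g$ is transverse to the diagonal in $Q\times_BQ$.
    In particular, $\Fix(g)$ is a closed manifold of dimension $\dim B$.
  \item The restriction of $\hat g$ to $\cV|_{\Fix(g)}$ is homotopic,
    through automorphisms, to an involution.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Let $r$ be the rank of $V$, let $\nu_1,\dots,\nu_r$ be the coefficients
  of the characteristic polynomial of $A$, and let $\delta>0$. We apply
  Proposition~\ref{proposition:Avoid} to the admissible functions
  $\delta^{-1}\nu_k-l$, where $l$ runs through the integers with
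  $|l|\le\delta^{-1}\max|\nu_k|$. Put $g=\Theta_1^{-1}\circ f$. By
  compactness, the conclusions of that proposition persist under small
  changes of the isotopy. So the transversality theorem allows us to
  assume the first property.

  Every closed interval of length $3\delta$ in the range of $\nu_k$
  contains an interval $[(l-1)\delta,(l+1)\delta]$, and hence a value
  which $\nu_k$ omits on $\Fix(g)$. Consequently, $\nu_k$ varies by less
  than $3\delta$ on each component of $\Fix(g)$.

  Lift $\Theta_t$ to $\hat\Theta_t$ by parallel transport for a fixed
  linear connection on $\cV$, and put
  $\hat g=\hat\Theta_1^{-1}\circ\hat f$. For $z\in\Fix(g)$, the map
  $\hat g_z$ is $\hat f_z$ followed by parallel transport from $f(z)$ to
  $z$ along a path of length less than $\delta$. Thus
  $\hat g_z-A(z)=O(\delta)$, uniformly in $z$. As $\delta\to0$, the set
  $\Fix(g)$ enters any given neighbourhood of the compact set $\Fix(f)$,
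  on which $A$ is invertible. It follows that for small $\delta$ the
  characteristic polynomials of the $\hat g_z$ lie in a fixed compact set
  of monic polynomials without the root $0$. On each component of
  $\Fix(g)$ they vary by $O(\delta)$.

  For any one such polynomial there is $\theta\in(0,\pi)$ such that the
  arguments of all roots differ from $\pm\theta$ by at least $\pi/(2r+2)$.
  By uniform continuity of the roots, if $\delta$ is small, each component
  of $\Fix(g)$ has an angle $\theta$ such that no $\hat g_z$ on it has an
  eigenvalue with argument $\pm\theta$. Let $h(\zeta)=1$ for
  $|\arg\zeta|<\theta$, and $h(\zeta)=-1$ for $|\arg\zeta|>\theta$. The
  holomorphic functional calculus gives a real involution $h(\hat g_z)$
  which depends continuously on $z$. The segment from $\zeta$ to
  $h(\zeta)$ never meets $0$. Hence $(1-t)\hat g+t\,h(\hat g)$ is the
  required homotopy.
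\end{proof}

\section{Characteristic Classes of Flat Bundles}
\label{sec:Classes}

We now turn to bundles over $S^1\times B$. The vanishing theorem holds for
any equivariant vector bundle $V$, and \eqref{eq:Main} is the case $V=TF$.
From here on, $F$ and $B$ are closed and oriented, $B$ is connected, and
$V\to F$ is an oriented real vector bundle of rank $r$.
\begin{theorem}
  \label{theorem:Vanishing}
  Let $\Z\times\pi_1(B)$ act on $V\to F$ by smooth vector bundle
  automorphisms preserving the orientations of $V$ and $F$. Let
  $E\to S^1\times B$ be the associated flat bundle with fibre $F$, let $T$
  be its vertical tangent bundle, and let $\cV_E\to E$ be the vector
  bundle associated with $V$. Then
  \begin{equation}
    \int_E e(T)\,c(\cV_E)=0
    \qquad\text{for all } c\in H^{1+\dim B}(BSO(r);\Q).
  \end{equation}
\end{theorem}
\begin{proof}
  Let $Q\to B$ and $\cV\to Q$ be the restrictions to
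  $\{\mathrm{pt}\}\times B$, and let $(f,\hat f)$ be the action of a
  generator of $\Z$. This is the situation of
  Section~\ref{sec:Differences}.

  For an orientation preserving fibrewise automorphism $(g,\hat g)$, the
  mapping torus $E_g$ of $g$ is a bundle over $S^1\times B$, and the
  mapping torus $\cV_g$ of $\hat g$ is a vector bundle over $E_g$. The map
  $g$ acts on the fibres of $E_g$. In the closed oriented manifold
  $P_g=E_g\times_{S^1\times B}E_g$ we have the graphs $\Gamma_k$ of $g^k$,
  where $\Gamma_0$ is the diagonal. Using the intersection product and the
  first projection, we define
  \begin{equation}
    \label{eq:Numbers}
    a_k(g,\hat g)=\bigl\langle\mathrm{pr}_1^*c(\cV_g),\,
    [\Gamma_k]\cdot[\Gamma_0]\bigr\rangle\in\Q .
  \end{equation}
  An isotopy of $(g,\hat g)$ gives a smooth family of all these data, so
  $a_k$ is invariant under isotopy. With the appropriate generator we have
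  $E=E_f$. Since the normal bundle of $\Gamma_0$ is $T$, the integral in
  question is $\pm a_0(f,\hat f)$.

  First we show that $a_1(f,\hat f)=0$. We may replace $(f,\hat f)$ by the
  pair $(g,\hat g)$ of Proposition~\ref{proposition:Involution}. Then
  $\Gamma_1$ and $\Gamma_0$ intersect transversally in
  $S^1\times\Fix(g)$. There, $\cV_g$ is isomorphic to the mapping torus of
  an involution. On the double cover in the direction of $S^1$ it is
  therefore pulled back from $\Fix(g)$. As $\deg c>\dim\Fix(g)$, the
  rational class $c(\cV_g)$ vanishes on $S^1\times\Fix(g)$, and the claim
  follows.

  The same argument applies to $(f^k,\hat f^k)$ for every $k\ge1$. Since
  $E_{f^k}$ is the $k$-fold cover of $E_f$ in the direction of $S^1$, we
  obtain
  \[
    k\,a_k(f,\hat f)=a_1(f^k,\hat f^k)=0\qquad(k\ge1).
  \]
  Finally, $[\Gamma_k]=S^k[\Gamma_0]$, where $S=(\id\times f)_*$ is an
  invertible endomorphism of the finite-dimensional space $H_*(P_f;\Q)$.
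  By the Cayley--Hamilton theorem, the identity is a linear combination of
  positive powers of $S$. Hence $a_0(f,\hat f)=0$.
\end{proof}

For groups of diffeomorphisms this has the following consequence:
\begin{proposition}
  \label{proposition:Abelian}
  Let $\Gamma$ be an abelian group acting on $F$ by orientation preserving
  smooth diffeomorphisms. Then $\kappa_{ec}=0$ in $H^{\deg c}(\Gamma;\Q)$
  for every homogeneous $c\in H^*(BSO(n);\Q)$ of positive degree.
\end{proposition}
\begin{proof}
  The space $H_k(\Gamma;\Q)=\Lambda^k(\Gamma\otimes\Q)$ is spanned by
  images of fundamental classes of tori $T^k=S^1\times T^{k-1}$. On these,
  $\kappa_{ec}$ vanishes by Theorem~\ref{theorem:Vanishing} with $V=TF$.
\end{proof}

Next we consider bundles with compact structure group. We emphasize that
the flat connections excluded below may have arbitrary diffeomorphisms of
the fibre as holonomy.
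\begin{proposition}
  \label{proposition:Examples}
  Let $m\ge1$.
  \begin{enumerate}
  \item Let $U\to T^4$ be a complex vector bundle of rank $m+1$. The
    $\C P^m$-bundle $\mathbb P(U)$ becomes flat on a finite cover of $T^4$
    if and only if
    \begin{equation}
      \label{eq:Discriminant}
      m\,c_1(U)^2=2(m+1)\,c_2(U).
    \end{equation}
  \item Let $U\to S^1\times B$ be an oriented real vector bundle of rank
    $2m+1$. If its sphere bundle is flat, then every polynomial in the
    rational Pontryagin classes of $U$ vanishes on $[S^1\times B]$ in
    degree $1+\dim B$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  To compute $\kappa_{ep_1}$ for $\mathbb P(U)$ we may assume, by the
  splitting principle, that $U$ is a sum of line bundles $L_i$ with Chern
  classes $x_i$. A generic diagonal vector field vanishes exactly along
  the sections $\mathbb P(L_i)$, non-degenerately and with index one. On
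  the $i$-th section, $T$ is the sum of the bundles $L_i^*\otimes L_j$
  with $j\ne i$. Therefore
  \[
    \kappa_{ep_1}=\sum_{i,j}(x_j-x_i)^2
    =2\bigl(m\,c_1(U)^2-2(m+1)\,c_2(U)\bigr).
  \]
  Connected finite covers of $T^4$ are tori, so \eqref{eq:Discriminant} is
  necessary by Theorem~\ref{theorem:Vanishing}. Conversely, $c_1(U)$
  becomes divisible by $m+1$ on a finite cover. Tensoring with a line
  bundle, which changes neither $\mathbb P(U)$ nor the validity of
  \eqref{eq:Discriminant}, we achieve $c_1(U)=0$ and hence $c_2(U)=0$.
  Over a four-torus such a bundle is trivial.

  For the sphere bundle we have $T\oplus\R=\pi^*U$. Thus
  $\kappa_{ep}=\chi(S^{2m})\,p(U)=2\,p(U)$ for every polynomial $p$ in the
  Pontryagin classes, and the theorem applies again.
\end{proof}

For instance, if $L\to T^4$ has $c_1(L)^2\ne0$, then
$\mathbb P(L\oplus\C^m)$ is not flat for any $m\ge1$. For $m\ge2$ the
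arguments recalled in the introduction do not detect this. Bott's theorem
is vacuous because $\dim E\le4m$. Moreover, $p_1(T)$ is non-zero on
$\C P^2$ inside a fibre, so there is a real four-cycle of degree one over
the base on which $p_1(T)$ vanishes.

We end with some comments on the hypotheses.
\begin{remark}
  The factor $e(T)$ in \eqref{eq:Main} cannot be omitted from the
  integrand. Every bundle over $S^1$ is flat, and every oriented cobordism
  class of signature zero contains a manifold which fibres over $S^1$
  \cite{neumann}. So Pontryagin numbers of flat bundles over tori can be
  non-zero.
\end{remark}
\begin{remark}
  Smoothness cannot be given up, even at a single point of $F$. Let
  $U\to T^4$ be an oriented vector bundle of even rank with $p_1(U)\ne0$.
  The group $\Z^4$ acts by deck transformations on the universal cover of
  the total space of $U$, which is a Euclidean space. The associated flat
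  bundle is isomorphic to $U\oplus\R^4$. Adding a point at infinity gives
  an action by homeomorphisms on an even-dimensional sphere, smooth away
  from this point. Its flat bundle is the sphere bundle of $U\oplus\R^5$,
  for which $\kappa_{ep_1}=2\,p_1(U)\ne0$.
\end{remark}
\begin{remark}
  We do not know the least order of differentiability for which
  Theorem~\ref{theorem:Vanishing} holds, nor whether
  Proposition~\ref{proposition:Abelian} extends to nilpotent or amenable
  groups. One may also ask whether $e(T)$ can be replaced by the Euler
  class of the normal bundle of an arbitrary locally free action of
  $\R^k$. This would give obstructions to deforming independent vector
  fields into commuting ones. Our proof does not apply there, as it needs
  the return map $f$.
\end{remark}

\appendix

\section{Quantitative Sard Estimates}
\label{sec:Appendix}

The estimates used in Lemma~\ref{lemma:Choice} are variants of Yomdin's
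quantitative Sard theorem \cite{yomdin83}, combined with the subdivision
argument of \cite{yomdin87}. We give the short proofs in the form we need.

\subsection{Semi-algebraic Sets}

The first fact follows from definable choice and $C^1$ cell decomposition
in families \cite[Chapters 3, 6, 7]{vandendries}. The second is due to
Wongkew \cite{wongkew}.
\begin{proposition}
  \label{proposition:Choice}
  Let $S_a\subseteq\R\times\R^q$ be a semi-algebraic family of sets. There
  is a number $C$ such that, for every $a$, the projection of $S_a$ to
  $\R$ is a union of at most $C$ points and open intervals, and over each
  of these intervals $S_a$ contains the graph of a $C^1$ map with monotone
  components.
\end{proposition}
\begin{proposition}
  \label{proposition:Tube}
  The $\delta$-neighbourhood of the zero set of a non-zero polynomial of
  degree at most $d$ on $\R^{n+1}$ meets a ball of radius $R$ in a set of
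  measure at most $C(n,d,R)\,\delta$, for all $0<\delta\le1$.
\end{proposition}

\subsection{Moderate Maps}
\label{subsec:Moderate}

Let $F$ be a closed $n$-manifold, covered by finitely many coordinate
cubes, and fix $\eta>0$. A smooth map $G$ from $F$ or $F\times[0,1]$ to
$\R^q$, depending on $\eps\in(0,1)$, is called \emph{moderate} if for
every $r$ its $C^r$-norm is at most $C_r\eps^{-n-1}$. Below, $\eps$ is
small, and the constants are independent of $\eps$, $\Lambda$ and
$\delta$. They depend on $G$ only through $q$ and the $C_r$.

Subdivide the domain into at most $C\eps^{-\eta}$ coordinate cubes of side
at most $\eps^{\eta/(n+1)}$. On each of them let $P$ be a Taylor
polynomial of $G$ of degree $r-1$. The error in $C^1$ is at most
$C\eps^{-n-1+(r-1)\eta/(n+1)}$. Thus, for a fixed $r=r(n,\eta)$, we have on
each cube
\begin{equation}
  \label{eq:Taylor}
  |G-P|\le\eps\quad\text{and}\quad\|dG-dP\|\le\eps .
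\end{equation}
\begin{lemma}
  \label{lemma:NearCritical}
  Let $G\colon F\times[0,1]\to\R^q$ be moderate, let $K>0$ be fixed, and
  let $\Lambda\ge2$. There is a union $\mathcal E$ of at most
  $C\eps^{-\eta}$ possibly degenerate intervals, of total length at most
  $C\eps^{-\eta}/\Lambda$, with the following property. If
  $s\notin\mathcal E$ and $|G(x,s)|\le K$, then $|dG(w,1)|\le\Lambda$ for
  some $w\in T_xF$.
\end{lemma}
\begin{proof}
  For one cube, call a point $(x,s)$ in it bad if $|P(x,s)|\le K+1$ and
  \[
    \max\bigl(|w|,|dP(w,1)|\bigr)>\Lambda/2
    \quad\text{for all } w\in\R^n .
  \]
  By \eqref{eq:Taylor}, the conclusion holds at all points which are not
  bad. The triples $(s,x,P(x,s))$ with $(x,s)$ bad form a semi-algebraic
  family, parametrized by the cube, the coefficients of $P$, and
  $\Lambda$. By Proposition~\ref{proposition:Choice}, the corresponding
  values of $s$ form at most $C$ points and intervals. Over each interval
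  there is a curve $(x(s),s)$ of bad points such that $(x(s),P(x(s),s))$
  has monotone $C^1$ components. These components are bounded, so their
  total variation is at most $C$. Taking $w=x'(s)$ shows that the speed
  exceeds $\Lambda/2$. Hence the interval has length at most $C/\Lambda$.
  Now take the union over all cubes.
\end{proof}
\begin{lemma}
  \label{lemma:Thin}
  Let $G\colon F\to\R^{n+1}$ be moderate and $\eps\le\delta\le1/2$. The
  $\delta$-neighbourhood of $G(F)$ meets any fixed ball in a set of
  measure at most $C\eps^{-\eta}\delta$.
\end{lemma}
\begin{proof}
  By \eqref{eq:Taylor}, this neighbourhood lies in the union of the
  $2\delta$-neighbourhoods of at most $C\eps^{-\eta}$ images of polynomial
  maps $P\colon\R^n\to\R^{n+1}$ of degree less than $r$. For large
  $d=d(n,r)$, the space of polynomials of degree at most $d$ in $n+1$
  variables has larger dimension than that of polynomials of degree at
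  most $rd$ in $n$ variables. Hence some non-zero polynomial of degree at
  most $d$ vanishes on the image of $P$, and
  Proposition~\ref{proposition:Tube} applies.
\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{abs}
S.~Alvarez, C.~Bonatti, B.~Santiago,
\emph{Existence of common zeros for commuting vector fields on
3-manifolds II. Solving global difficulties}, arXiv:1710.06743.

\bibitem{bott}
R.~Bott, \emph{On a topological obstruction to integrability},
Proc. Sympos. Pure Math. \textbf{16} (1970), 127--131.

\bibitem{calegari}
D.~Calegari, \emph{Circular groups, planar groups, and the Euler class},
Geom. Topol. Monogr. \textbf{7} (2004), 431--491.

\bibitem{dold}
A.~Dold, \emph{The fixed point transfer of fibre-preserving maps},
Math. Z. \textbf{148} (1976), 215--244.

\bibitem{vandendries}
L.~van den Dries, \emph{Tame Topology and O-minimal Structures},
Cambridge University Press, 1998.

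\bibitem{hirsch.thurston}
M.~W.~Hirsch, W.~P.~Thurston,
\emph{Foliated bundles, invariant measures and flat manifolds},
Ann. of Math. \textbf{101} (1975), 369--390.

\bibitem{mann.tshishiku}
K.~Mann, B.~Tshishiku, \emph{Realization problems for diffeomorphism
groups}, Proc. Sympos. Pure Math. \textbf{102} (2019).

\bibitem{milnor}
J.~Milnor, \emph{On the existence of a connection with curvature zero},
Comment. Math. Helv. \textbf{32} (1958), 215--223.

\bibitem{morita87}
S.~Morita, \emph{Characteristic classes of surface bundles},
Invent. Math. \textbf{90} (1987), 551--577.

\bibitem{morita88}
S.~Morita, \emph{Characteristic classes of surface bundles and bounded
cohomology}, in: A F\^ete of Topology, Academic Press, 1988, 233--257.

\bibitem{neumann}
W.~D.~Neumann, \emph{Fibering over the circle within a cobordism class},
Math. Ann. \textbf{192} (1971), 191--192.

\bibitem{ruelle.sullivan}
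D.~Ruelle, D.~Sullivan, \emph{Currents, flows and diffeomorphisms},
Topology \textbf{14} (1975), 319--327.

\bibitem{wongkew}
R.~Wongkew, \emph{Volumes of tubular neighbourhoods of real algebraic
varieties}, Pacific J. Math. \textbf{159} (1993), 177--184.

\bibitem{yomdin83}
Y.~Yomdin, \emph{The geometry of critical and near-critical values of
differentiable mappings}, Math. Ann. \textbf{264} (1983), 495--515.

\bibitem{yomdin87}
Y.~Yomdin, \emph{Volume growth and entropy},
Israel J. Math. \textbf{57} (1987), 285--300.

\end{thebibliography}
\end{document}
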